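# A dimension-free central limit theorem for eigenvalues in a spiked population model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sample eigenvalues created by a population spike are known, in several asymptotic regimes, to fluctuate like the spectrum of a small Gaussian matrix. We prove this for an arbitrary covariance matrix in arbitrary dimension, under one explicit separation condition. The coordinates may be dependent. We assume only that quadratic forms of the observations are uniformly square integrable, which for i.i.d. coordinates means a finite fourth moment. For Gaussian data the separation condition is also necessary: for the largest eigenvalue outright, and for any eigenvalue when the limit is required to persist under local shifts of the spike. The proof adds the observations one at a time and follows a resolvent along a characteristic line.

**Résumé.** Nous démontrons un théorème limite central pour les valeurs propres empiriques isolées, sans restriction sur la dimension ni hypothèse d'indépendance des coordonnées. Il repose sur une seule condition de séparation, optimale dans le cas gaussien.

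## 1. Introduction

When the dimension $p$ and the sample size $n$ grow with $p/n\to y\in(0,1)$, the spectrum of a white sample covariance matrix fills the Marčenko–Pastur interval $[(1-\sqrt y)^2,(1+\sqrt y)^2]$. In Johnstone's spiked model [20], finitely many population eigenvalues differ from one. A spike $\alpha$ with $|\alpha-1|>\sqrt y$ pulls sample eigenvalues out of this interval [4, 5]. Paul [24] found their fluctuations for real Gaussian data and simple spikes. Bai and Yao [2] showed, under a fourth moment condition, that a spike of multiplicity $r$ gives $r$ eigenvalues which fluctuate like those of an $r\times r$ Gaussian matrix, as they do in fixed dimension [1].

That theorem has been extended in several separate directions. A general bulk and general eigenvectors are treated in [3, 18, 27], unbounded spikes and growing numbers of spikes in [10, 16], and non-convergent ratios $p/n$ in [22]. In these works the spikes stay well away from the phase transition. Bao, Ding, Wang and Wang [6] come within $n^{-1/3+c}$ of it, for finite-rank perturbations of the identity with $p\asymp n$ and all moments finite. For deformed Wigner matrices the sharp range is reached in [21]. All these results use independent entries. Jirak and Wahl [19] allow dependence and general covariance operators, under a relative rank condition that excludes the high-dimensional bias. Local laws and the Tracy–Widom law have recently been obtained under concentration of quadratic forms [12, 14, 23].

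This paper gives one theorem for all these regimes. Let $\alpha$ be a population eigenvalue, let $\sigma_j$ be the others, and put
$$t_j=\frac{\sigma_j}{\alpha-\sigma_j},\qquad N=n-\sum_jt_j^2 .$$
We prove that the corresponding sample eigenvalue is asymptotically normal as soon as
$$N\to\infty,\qquad \sum_j t_j^2(1+t_j)=o(N^{3/2}),\qquad \sum_j t_j^2(1+t_j)^2=o(N^2). \tag{1.1}$$
Nothing else is asked of the dimension or of the spectrum, and multiple or nearly equal spikes are covered. In Johnstone's model with $p\asymp n$, (1.1) is the whole supercritical range $n^{1/3}(\alpha-1-\sqrt{p/n})\to\infty$. Dependence between the coordinates can shift the limit, and we compute the shift. We also prove that (1.1) is necessary for Gaussian data, in the sense of Theorem 5.1.

Two known ideas lie behind the proof. One is to control a spectrum through rank-one updates and a moving barrier [7, 11, 26]. The other is to follow a resolvent along characteristics [17, 25]; whether this can be done for dependent coordinates was asked in [14]. We combine them at a real spectral parameter. A positivity property reduces the analysis to four Taylor coefficients, and no local law is used.

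Section 2 describes the model and Section 3 states the main theorem. Examples follow in Section 4 and the converse in Section 5. Section 6 contains the proofs that rest on Proposition 3.1. That proposition is proved in Section 7, together with the remaining half of the converse.

## 2. Spiked population model and separation of the spikes

Let $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$). Let $z_1,\dots,z_n$ be independent copies of a vector $z\in\mathbb F^{r+p}$, and let
$$S_n=\frac1n\sum_{i=1}^n\Sigma^{1/2}z_iz_i^*\Sigma^{1/2}$$
have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. The integer $r$ is fixed. The integer $p$, the matrix $\Sigma$ and the law of $z$ depend on $n$ in an arbitrary way. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. Put $\hat z=z$ if $\beta=1$, and $\hat z=\sqrt2(\Re z,\Im z)$ if $\beta=2$.

**Assumption A.** *We have $\mathbb E\hat z\hat z^T=I$. The variables $(\hat z^TA\hat z-\operatorname{tr}A)^2$, over all $n$ and all real matrices $A$ with $\|A\|_F\le1$, are uniformly integrable.*

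Writing $Q(A)=z^*Az-\operatorname{tr}A$, we deduce
$$\mathbb E|Q(A)|^2\le C\|A\|_F^2,\qquad \mathbb E|Az|^4\le C\|A\|_F^4, \tag{2.1}$$
and the variables $|v^*z|^4$, $|v|\le1$, are uniformly integrable.

Assumption A is preserved by rotations and projections. We may therefore take $\Sigma$ diagonal and positive definite:
$$\Sigma=\begin{pmatrix}\Sigma_1&0\\0&\Sigma_2\end{pmatrix},\qquad \Sigma_1=\operatorname{diag}(\alpha_1,\dots,\alpha_r),\quad \Sigma_2=\operatorname{diag}(\sigma_1,\dots,\sigma_p).$$
The $\alpha_i$ are the spikes under study, and any other spikes belong to $\Sigma_2$. Let $\xi$ consist of the first $r$ coordinates of $z$. Choose a reference value $\alpha=\alpha(n)>0$ different from all $\sigma_j$, and let $k$ be the number of $\sigma_j$ exceeding $\alpha$. With $t_j$ and $N$ as in Section 1, define $T=\operatorname{diag}(0_r,t_1,\dots,t_p)$ and
$$\psi(a)=a+\frac an\sum_j\frac{\sigma_j}{a-\sigma_j}.$$
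Then
$$n\psi'(\alpha)=N,\qquad n\alpha\psi''(\alpha)=2\sum t_j^2(1+t_j),\qquad n\alpha^2\psi'''(\alpha)=-6\sum t_j^2(1+t_j)^2. \tag{2.2}$$
We always suppose $N>0$, and we set
$$\Delta=\frac Nn,\qquad\gamma=1-\Delta,\qquad b=\frac{\psi(\alpha)}\alpha=1+\frac{\operatorname{tr}T}n,\qquad \ell=\frac{\alpha\sqrt N}{n}.$$
Each $t_j$ is positive or less than $-1$, so $b\ge\Delta$ and $\psi(\alpha)\ge\sqrt N\,\ell$. Condition (1.1) says that
$$\varepsilon=\frac1N+\frac{\big(\sum t_j^2(1+t_j)\big)^2}{N^3}+\frac{\sum t_j^2(1+t_j)^2}{N^2} \tag{2.3}$$
tends to zero. It makes $\psi$ asymptotically linear on the scale $\alpha/\sqrt N$.

## 3. Main results

### 3.1. Determinant equation and a random form

Split the matrix $(z_1,\dots,z_n)$ into its first $r$ rows $Z_1$ and its last $p$ rows $Z_2$. Let $S_{22}$ be the lower $p\times p$ block of $S_n$, and put
$$W=\frac1nZ_2^*\Sigma_2Z_2,\qquad K_n(\lambda)=\frac1nZ_1(\lambda-W)^{-1}Z_1^*.$$
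The matrices $W$ and $S_{22}$ have the same nonzero eigenvalues. For $\lambda>0$ outside their spectrum, the Schur complement of $\lambda-S_{22}$ in $\lambda-S_n$ is $\lambda\Sigma_1^{1/2}(\Sigma_1^{-1}-K_n(\lambda))\Sigma_1^{1/2}$. Thus $\lambda$ is an eigenvalue of $S_n$ exactly when $\det(\Sigma_1^{-1}-K_n(\lambda))=0$. If $n_-$ counts negative eigenvalues, then
$$n_-(\lambda-S_n)=n_-(\lambda-S_{22})+n_-\big(\Sigma_1^{-1}-K_n(\lambda)\big). \tag{3.1}$$

### 3.2. Limit distribution of the random form

Define
$$R_n=R_n(\alpha)=\sqrt N\big(\alpha K_n(\psi(\alpha))-I\big),\qquad \mu=\frac{\sqrt N}{n}\,\mathbb E\big[Q(T)\,\xi\xi^*\big].$$
Let $R$ be the centered Gaussian Hermitian $r\times r$ matrix over $\mathbb F$ such that, for every Hermitian $B$,
$$\operatorname{var}\operatorname{tr}(BR)=(1-\Delta)\frac2\beta\operatorname{tr}B^2+\Delta\operatorname{var}(\xi^*B\xi). \tag{3.2}$$
By (2.1), $\mu$ and the covariance of $R$ are bounded by constants depending only on $r$ and Assumption A. We write $Y_n\simeq Y_n'$ if $\mathbb E\phi(Y_n)-\mathbb E\phi(Y_n')\to0$ for every bounded continuous $\phi$.

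**Proposition 3.1.** *Suppose that Assumption A holds and $\varepsilon\to0$.*

*(a) With probability tending to one, $\psi(\alpha)$ is not an eigenvalue of $S_{22}$, and exactly $k$ eigenvalues of $S_{22}$ exceed it.*

*(b) $R_n\simeq\mu+R$.*

### 3.3. CLT for the sample eigenvalues

**Theorem 3.1.** *Suppose that Assumption A holds, that $\varepsilon\to0$, and that $D=\sqrt N(\Sigma_1/\alpha-I)$ is bounded. Then*
$$\Big(\frac{\lambda_{k+j}-\psi(\alpha)}{\ell}\Big)_{1\le j\le r}\ \simeq\ \big(\text{the eigenvalues of }D+\mu+R,\text{ in decreasing order}\big).$$

For real data and a simple spike $\alpha_1=\alpha$, the approximating law is normal with mean $\mu$ and variance $2+\Delta(\mathbb E\xi^4-3)$.

## 4. Examples

### 4.1. Independent blocks and the theorem of Bai and Yao

Suppose that $\mathbb E\hat z\hat z^T=I$ and that, in some orthonormal basis, $z$ consists of independent centered blocks of bounded size with uniformly integrable fourth powers. Then Assumption A holds and $\mu\to0$ (Lemma 6.2). The eigenvectors of $\Sigma$ are arbitrary relative to this basis.

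The model of [2] is of this kind. For a fixed spike with $|\alpha-1|>\sqrt y$,
$$\varepsilon=O(1/n),\qquad \Delta\to1-\frac y{(\alpha-1)^2},\qquad\psi(\alpha)=\alpha+\frac pn\frac\alpha{\alpha-1}+O(1/n).$$
We recover Theorem 3.1 of [2], centered with $p/n$ in place of $y$, for real data and for complex data with $\mathbb Ezz^T=0$.

### 4.2. Spikes near the threshold

Let $\Sigma_2=I_p$, let $y=p/n$ be arbitrary, and let $\alpha=1+\sqrt y(1+w)$ with $w>0$. Then $N\asymp n\min(w,1)$, and
$$\varepsilon\to0\iff\min(n,p)^{1/3}\,w\to\infty .$$
For $p\asymp n$ this reaches the critical window of [4, 8], with only four moments.

Below the bulk, let $n/2\le p<n$ and $\alpha=(1-\sqrt y)(1-w)$ with $0<w<1$. Then $\varepsilon=O(w^{-3}(n-p)^{-1})$. For fixed $w$, the theorem applies however slowly $n-p$ tends to infinity.

### 4.3. Spectra without a bulk

Consider the $m$th largest eigenvalue, in any dimension. If the population eigenvalues are $j^{-c}$ with $c>1/2$, then $\varepsilon\to0$ exactly when $m=o(\sqrt n)$. If they are $e^{-j}$, then $N=n-m+O(1)$ and both sums in (2.3) are bounded. The theorem then holds whenever $n-m\to\infty$.

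### 4.4. Dependent coordinates

Assumption A holds if $\hat z$ is isotropic and has bounded Poincaré constant. Indeed, Poincaré's inequality applied to a centered quadratic form and to its square bounds its fourth moment by $C\|A\|_F^4$.

The shift $\mu$ need not vanish. Take $r=1$, $\Sigma_2=I_p$, $p/n\to y$, a fixed $\alpha>1+\sqrt y$, and
$$z=\big(\xi,\ (1+\phi(\xi)/\sqrt n)^{1/2}g\big).$$
Here $\xi$ and $g$ are independent real standard Gaussians, and $\phi$ is bounded with $\mathbb E\phi(\xi)=0$. Assumption A holds, and $\mu=\sqrt\Delta\,y(\alpha-1)^{-1}\mathbb E[\xi^2\phi(\xi)]+o(1)$.

## 5. Necessity of the separation condition

**Theorem 5.1.** *Let $z$ be standard Gaussian over $\mathbb F$, and let $r=1$.*

*(i) Suppose that $N\to\infty$. Then $\varepsilon\to0$ if and only if, for every fixed $u\in\mathbb R$, the choice $\alpha_1=\alpha(1+u/\sqrt N)$ gives*
$$(\lambda_{k+1}-\psi(\alpha))/\ell\Rightarrow\mathcal N(u,2/\beta).$$

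*(ii) Suppose that $k=0$ and $\alpha_1=\alpha$. Then $\varepsilon\to0$ if and only if $(\lambda_1-\psi(\alpha))/\ell\Rightarrow\mathcal N(0,2/\beta)$.*

Thus Theorem 3.1 fails for Gaussian data whenever one of the last two conditions in (1.1) fails, at any position in the spectrum.

We do not prove a converse for non-Gaussian data, nor that the single value $u=0$ suffices in (i). We do not describe the limit laws inside the critical window. Assumption A also leaves out two cases treated earlier for well-separated spikes: the non-circular complex data of [2], and the borderline infinite fourth moments of [18].

## 6. Proofs of Theorem 3.1 and Theorem 5.1(ii)

### 6.1. Preliminary lemmas

We write $N(a)$, $\varepsilon(a)$, and so on, when $a$ replaces the reference value $\alpha$.

**Lemma 6.1.** *Let $\varepsilon\to0$, fix $u$, and put $a=\alpha(1+u/\sqrt N)$. For large $n$, no $\sigma_j$ lies between $\alpha$ and $a$. Moreover $N(a)/N\to1$, $\varepsilon(a)\to0$ and $\psi(a)=\psi(\alpha)+(u+o(1))\ell$.*

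**Proof.** Since $t_j^2(1+t_j)^2\le\varepsilon N^2$, we have $\max|1+t_j|=o(\sqrt N)$. For $a'$ between $\alpha$ and $a$,
$$\frac{a'-\sigma_j}{\alpha-\sigma_j}=1+\Big(\frac{a'}\alpha-1\Big)(1+t_j)=1+o(1)$$
uniformly in $j$. Hence no $\sigma_j$ is crossed, and $n\alpha^2\psi'''(a')=o(N^2)$ by (2.2). Successive integrations give $n\alpha\psi''(a')=o(N^{3/2})$, then $n\psi'(a')=N(1+o(1))$, and then the last claim. □

**Lemma 6.2.** *In the setting of Section 4.1, Assumption A holds, and $\varepsilon\to0$ implies $\mu\to0$.*

**Proof.** Let $\|A\|_F\le1$. The part of $\hat z^TA\hat z$ coming from off-diagonal blocks is bounded in $L^4$, by two applications of the martingale inequality $\|\sum d_i\|_4^2\le C\sum\|d_i\|_4^2$. The remaining part, once centered, is a sum of independent terms. Truncation splits it into a sum bounded in $L^4$ and a sum that is uniformly small in $L^2$. This proves Assumption A.

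Let $v$ be a unit vector with $Tv=0$. Then $\mathbb E[Q(T)|v^*z|^2]$ is a fourth cumulant. Cumulants add over the blocks, so it is $O(\|T\|)$. Hence $\|\mu\|=O(\Delta\|T\|/\sqrt N)\to0$. □

**Lemma 6.3.** *Let $Y_n,Y_n'$ be conditionally i.i.d. given a $\sigma$-field, and suppose that $(Y_n,Y_n')$ converges in law to a pair of independent variables. Then the conditional law of $Y_n$ converges in probability to the limit law of $Y_n$.*

**Proof.** For bounded continuous $\phi$, the variance of the conditional mean of $\phi(Y_n)$ equals $\operatorname{cov}(\phi(Y_n),\phi(Y_n'))$, which tends to zero. □

### 6.2. Proof of Theorem 3.1

Apply Proposition 3.1(a) at $\alpha(1\pm u/\sqrt N)$, as Lemma 6.1 allows. The count is $k$ at both points, $u$ is arbitrary, and $\psi(\alpha)\ge\sqrt N\ell$. Therefore
$$\operatorname{dist}(\psi(\alpha),\operatorname{spec}W)/\ell\to\infty\quad\text{in probability}. \tag{6.1}$$
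Put $\mathcal K(u)=\sqrt N\big(I-\alpha K_n(\psi(\alpha)+\ell u)\big)$. Its derivative is a positive multiple of $Z_1(\psi(\alpha)+\ell u-W)^{-2}Z_1^*$. By (6.1), uniformly for bounded $u$,
$$(1-o_P(1))\mathcal K'(0)\le\mathcal K'(u)\le(1+o_P(1))\mathcal K'(0). \tag{6.2}$$

Proposition 3.1(b) at $a=\alpha(1+u/\sqrt N)$ gives $\mathcal K(u+o(1))=uI-R_n(a)+o_P(1)$. The matrices $R_n(a)$ are asymptotically tight, uniformly in $u$. Subtract $\mathcal K(0)=-R_n$, divide by $u$, use (6.2), and let $u\to\infty$ after $n\to\infty$. This shows that $\mathcal K'(0)\to I$ in probability. Hence, uniformly for bounded $u$,
$$\sqrt N\alpha\big(\Sigma_1^{-1}-K_n(\psi(\alpha)+\ell u)\big)=uI-D-R_n+o_P(1).$$
By (3.1), with probability tending to one, the number of eigenvalues of $S_n$ above $\psi(\alpha)+\ell u$ is $k$ plus the number of negative eigenvalues of this matrix. So $(\lambda_{k+j}-\psi(\alpha))/\ell$ differs by $o_P(1)$ from the $j$th largest eigenvalue of $D+R_n$. Proposition 3.1(b) finishes the proof. □

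### 6.3. Proof of Theorem 5.1(ii)

One direction follows from Theorem 3.1. For the other, note that all $t_j$ are positive, and put $\Lambda=N^{-3/2}\sum t_j^2(1+t_j)$. By separating the cases $N\le n/2$ and $N>n/2$, and using $\max t_j\le\Lambda^{1/3}\sqrt N$, we get
$$N^{-1/2}\le\Lambda+\sqrt{2/n},\qquad N^{-2}\sum t_j^2(1+t_j)^2\le\Lambda\big(N^{-1/2}+\Lambda^{1/3}\big). \tag{6.3}$$
Thus $\varepsilon\to0$ if and only if $\Lambda\to0$. Suppose that the CLT holds but $\Lambda\ge c>0$ along a subsequence.

Let $Y=Y_n\to\infty$, and define $a>\alpha$ by $\sqrt{N(a)}\,(a/\alpha-1)=Y$. On $[\alpha,\infty)$ the function $\psi'$ is positive, increasing and concave, so $\psi''(a)\le\psi'(a)/(a-\alpha)$. This gives $2\Lambda(a)\le1/Y+N(a)^{-1/2}$. By (6.3), $\varepsilon(a)\to0$.

Put $q=N(a)/N$ and $u=\sqrt N(a/\alpha-1)=Y/\sqrt q$. If $q\le2$, then $u\ge1$ and $N\ge4$ for large $n$. Since $t_j(a)=t_j/(1+u(1+t_j)/\sqrt N)$, we then have
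$$q-1\ge\frac1{2N}\sum t_j^2\min\Big(1,\frac{1+t_j}{\sqrt N}\Big)\ge\min\Big(\frac c2,\frac18\Big).$$
In all cases $q$ is bounded away from $1$. Concavity of $\psi'$ now gives a constant $c'>0$, independent of the choice of $Y$, with
$$\frac{\psi(a)-\psi(\alpha)}\ell\ge\frac{1+q}{2\sqrt q}\,Y\ge(1+2c')Y.$$
Let $\mathcal N$ have law $\mathcal N(0,2/\beta)$. If $Y$ grows slowly enough, the assumed CLT implies
$$\mathbb P(\lambda_1>\psi(a))\le2\,\mathbb P(\mathcal N>(1+2c')Y). \tag{6.4}$$

Apply Proposition 3.1 at $a$ with $r=2$, and Lemma 6.3 to the two diagonal entries. Returning to $r=1$, the conditional law of $R_n(a)$ given $Z_2$ converges in probability to that of $\mathcal N$. Also $\psi(a)>\|W\|$ with probability tending to one, and on this event $R_n(a)$ is a convex function of the Gaussian row $Z_1$.

Ehrhard's inequality [13] says that, for a convex function $F$ of a Gaussian vector, $v\mapsto\Phi^{-1}(\mathbb P(F\le v))$ is concave, where $\Phi$ is the standard normal distribution function. Extrapolating from $v=0$ and $v=1$ gives, with probability tending to one,
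$$\mathbb P(R_n(a)>Y\mid Z_2)\ge\mathbb P(\mathcal N>(1+c')Y).$$
But $R_n(a)>Y$ means $\alpha K_n(\psi(a))>1$, which implies $\lambda_1>\psi(a)$ by (3.1). This contradicts (6.4). □

## 7. A martingale flow for the random form

Throughout this section $n$ is large, $\rho=\rho_n\to0$ and $N\ge\rho^{-8}$. Constants in $O(\cdot)$ and $\lesssim$ depend only on $r$ and Assumption A. All estimates are uniform in the time $m$.

### 7.1. Notation and a deterministic estimate

For $0\le m\le n$ put
$$s_m=1-\frac{\gamma m}n,\qquad\eta_m=(ns_m)^{-1/2},\qquad\delta_m=\sqrt N\eta_m^2,\qquad L_m=n\rho\delta_m,\qquad\omega=\frac1{\rho\sqrt N}.$$
We omit the index $m$ when no confusion can arise. Then
$$\delta\le\eta\le\rho^4,\qquad\eta^2=\omega\rho\delta\le\rho^4\delta,\qquad 1/s=\omega L,\qquad\rho\delta\le\omega\le\rho^3.$$
We have $s_{m+1}/s_m=1-\gamma\eta_m^2$ and $\sum_{m<n}(s_ms_{m+1})^{-1}=n/\Delta$. Together with comparison to integrals, this gives, for fixed $a>0$,
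$$\sum_{i<m}\eta_i^{2+a}\lesssim\eta_m^a,\qquad\sum_{m<n}\delta_m\eta_m\lesssim1,\qquad\sum_{m<n}\delta_m^2\to1. \tag{7.1}$$

Let $\mathbb E_m$ and $\mathbb P_m$ denote conditioning on $z_1,\dots,z_m$, and let $\|\cdot\|_2$ be the corresponding conditional $L^2$ norm. Suppose that $dY_m$ depends only on $z_1,\dots,z_{m+1}$ and satisfies
$$|\mathbb E_m\,dY_m|\lesssim\rho\delta_m\eta_m,\qquad\|dY_m\|_2\lesssim\rho\delta_m. \tag{7.2}$$
Then (7.1) and Doob's inequality give $\max_m|\sum_{i<m}dY_i|=O_P(\rho)$.

The flow is
$$H_m(x)=\alpha\Sigma^{-1}+(x-1)I-\frac1{bn}\sum_{i\le m}z_iz_i^*.$$
At $(m,x)=(n,1)$ it equals $b^{-1}\Sigma^{-1/2}(\psi(\alpha)-S_n)\Sigma^{-1/2}$. Let $G_m(x)$ be the inverse of the lower $p\times p$ block of $H_m(x)$, bordered with zeros, so that $G_0(0)=T$. Define
$$h_m(x)=\Big(b-\frac1n\operatorname{tr}G_m(x)\Big)^{-1},\qquad f_m(w)=\frac{h_m(m/n+w/L_m)-1+\gamma\omega w}{\rho\delta_m}.$$
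From now on $x$ and $w$ are related by $x=m/n+w/L_m$. Put $[f_m]=\max_{0\le j\le3}|f_m^{(j)}(0)|$, with $[f_m]=\infty$ if $G_m$ or $h_m$ is singular at $m/n$.

The rational function $h$ is real on the real line and has $\Im h\le0$ in the upper half-plane. So $h(x)=b^{-1}+\int\nu(dv)/(x-v)$ for a finite positive measure $\nu$. The resolvent identity gives
$$\frac1n\operatorname{tr}\big[(hG)(x)\,(hG)(x')\big]=\frac{h(x)-h(x')}{x'-x}=\int\frac{\nu(dv)}{(x-v)(x'-v)}.$$
Setting $x'=\bar x$, before or after differentiating in both variables, we obtain
$$\|hG\|_F^2=n\int\frac{\nu(dv)}{|x-v|^2},\qquad\|(hG)'\|_F^2=n\int\frac{\nu(dv)}{|x-v|^4}. \tag{7.3}$$
We also use $h'=-h^2\operatorname{tr}G^2/n$ and $(hG)'=-hG(G-h'/h)$.

At time zero, $f_0(0)=f_0'(0)=0$ and
$$f_0''(0)=\frac{2\operatorname{tr}T^2(T+\gamma)}{\rho^3N^{3/2}},\qquad f_0'''(0)=-\frac{6\operatorname{tr}T^2(T+\gamma)^2}{\rho^4N^2}. \tag{7.4}$$
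Replacing $\gamma$ by $1$ changes $\operatorname{tr}T^2(T+\gamma)$ by at most $N$, and $\|T(T+\gamma)\|_F$ by at most $\sqrt N$. Hence $[f_0]\le1$ implies $\varepsilon\to0$. Conversely, if $\rho=\varepsilon^{1/8}$, then $[f_0]=O(\rho)$.

**Lemma 7.1.** *If $[f_m]\le1$, then for $|w|\le1/8$ and $0\le j\le3$,*
$$\|G\|\le4L,\qquad\|G\|_F\lesssim n\eta,\qquad\|(hG)'\|_F\lesssim L^2,\qquad|f^{(j)}(w)|\lesssim[f_m].$$

**Proof.** At $w=0$ we have $h=1+O(\rho\delta)$ and $h'=O(1/s)=o(L)$, so $\|G\|_F^2\lesssim n/s=n^2\eta^2$. By (7.3), $\|(hG)'\|_F^2=n|h'''|/6=L^4|f'''(0)|/6$. Every eigenvalue $g$ of $G$ therefore satisfies $|g|(|g|-L)\le L^2$, and so $\|G\|\le2L$.

For $|w|\le1/4$, the Neumann series shows that both norms of $G$ at most double, and that $\operatorname{tr}G/n$ changes by $O(1/(sL))=O(\omega)$. So $h$ has no pole in this disc, and $\nu$ has no mass there. For $|w|\le1/8$, the integral $\int|x-v|^{-4}\nu(dv)$ is then at most $16$ times its value at $w=0$. This bounds $(hG)'$ and $f'''$. Integration bounds $f''$, $f'$ and $f$. □

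### 7.2. One step of the flow

Take $z=z_{m+1}$ and put
$$\theta(x)=\frac1nQ\big(h_m(x)G_m(x)\big),\qquad\zeta=\frac{h\theta'}{n(1-\theta)}.$$
Then $b-z^*Gz/n=(1-\theta)/h$. The Sherman–Morrison formula gives, at the same point $x$,
$$G_{m+1}=G+\frac{h\,Gzz^*G}{n(1-\theta)},\qquad h_{m+1}=\frac h{1+h'/n+\zeta}.$$
Let $c=1-\gamma\omega w$, $w'=w+c\rho\delta$ and $q=1-\gamma\eta^2$. Then $(m+1)/n+w/L_{m+1}=m/n+w'/L_m$. At this point $h=cq+\rho\delta f(w')$ and $1+h'/n=q+\rho^2\delta^2f'(w')$. Since $\delta_{m+1}=\delta/q$, we obtain the exact recursion
$$f_{m+1}(w)=\frac{f(w')-c\rho\delta f'(w')-c\zeta/(\rho\delta)}{1+\big(\rho^2\delta^2f'(w')+\zeta\big)/q}, \tag{7.5}$$
with $\zeta$ evaluated at the same point.

Suppose that $[f_m]\le1$, and let $X=\sup_{|w|\le1/10}|\theta'|/(n\rho^2\delta^2)$. Lemma 7.1, (2.1) and Cauchy's formula give $\|X\|_2\lesssim1$. On $|w|\le1/10$ we have $|\theta|\le|\theta(m/n)|+\rho\delta X$, so $\|\sup|\theta|\|_2\lesssim\eta$. Define
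$$\mathcal E_m^0=\big\{|\theta(m/n)|\le1/4,\ X\le\rho^{-1/2}/\delta\big\}.$$
On this event $|\theta|\le1/2$ for $|w|\le1/10$. Moreover
$$\mathbb P_m\big((\mathcal E^0_m)^c\big)\le\mathbb P_m\big(|\theta(m/n)|>1/4\big)+C\rho\delta^2\lesssim\eta^2. \tag{7.6}$$

**Lemma 7.2.** *Let $[f_m]\le1$, and let $\mathcal E\subset\mathcal E_m^0$ satisfy $\mathbb P_m(\mathcal E^c)\lesssim\eta^2$. Then $1_{\mathcal E}\,(f_{m+1}-f_m)^{(j)}(0)$ satisfies (7.2) for $0\le j\le3$.*

**Proof.** Let $|w|\le1/20$. Taylor's formula gives $f(w')-c\rho\delta f'(w')=f(w)+O(\rho^2\delta^2)$. On $\mathcal E$ we have $|\zeta|\lesssim\rho^2\delta^2X\le\rho^{3/2}\delta$, so (7.5) yields
$$f_{m+1}(w)-f_m(w)=-\frac{ch\theta'}{n\rho\delta}+O\big(\rho\delta X|\theta|+\rho^2\delta^2(1+X)\big).$$
The first term has conditional mean zero and is $O(\rho\delta X)$. By Cauchy–Schwarz, restricting it to $\mathcal E$ changes its mean by $O(\rho\delta\eta)$. The remainder has mean $O(\rho\delta\eta)$ and, on $\mathcal E$, $L^2$ norm $O(\rho\delta)$. Cauchy's formula transfers these bounds to the derivatives at $0$. □

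### 7.3. Stability of the flow

In Sections 7.3–7.5 we take $\rho=\varepsilon^{1/8}$. Let $U=(I_r,0)^T$. For real $x$ put
$$\Gamma=G/n,\qquad V=U-GHU,\qquad F=V^*HV.$$
Thus $F$ is the Schur complement of the lower block of $H$, and $U^*V=I$, $HV=UF$. Plain symbols now denote values at $x=m/n$, and a tilde denotes the value at $x=(m+1)/n$, still at time $m$. We have
$$\Gamma-\tilde\Gamma=\Gamma\tilde\Gamma,\qquad V-\tilde V=\tilde\Gamma V,\qquad\tilde F-F=V^*\tilde V/n.$$

Let $\mathcal E_m=\mathcal E_m^0\cap\{|\tilde V^*z|^2\le1/(s\delta)\}$. Let $\mathcal A_m$ be the event that

- $[f_i]\le1$ and $\|s_iV_i^*V_i-I\|\le1$ for all $i\le m$, and
- $\mathcal E_i$ holds for all $i<m$.

On $\mathcal A_m$, uniform integrability shows that the added condition in $\mathcal E_m$ fails with conditional probability $o(\delta^2)$.

On $\mathcal A_m$ define $\tau=1_{\mathcal E_m}\tilde h/(1-\tilde\theta)$, $y=\tilde\Gamma z$, $\Xi=\tau zz^*-I$, and
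$$\begin{aligned}
d\Gamma&=\tau yy^*-\Gamma\tilde\Gamma=\tilde\Gamma\Xi\tilde\Gamma-\Gamma\tilde\Gamma^2,\\
dV&=\tau yz^*\tilde V-\tilde\Gamma V=\tilde\Gamma\Xi\tilde V-\tilde\Gamma^2V,\\
n\,dF&=-\tilde V^*\Xi\tilde V+V^*\tilde\Gamma\tilde V.
\end{aligned}\tag{7.7}$$
By the Sherman–Morrison formula, on $\mathcal A_m\cap\mathcal E_m$ these are the true increments of $\Gamma,V,F$ from time $m$ to time $m+1$. Off $\mathcal A_m$ we set $\tau$, $\tilde\Gamma$, $y$ and all increments equal to zero.

The following estimates hold on $\mathcal A_m$. Lemma 7.1 gives
$$\|\Gamma\|+\|\tilde\Gamma\|+|\tilde h-1|\lesssim\rho\delta,\qquad\|\Gamma\|_F+\|\tilde\Gamma\|_F\lesssim\eta,\qquad\operatorname{tr}\tilde\Gamma^2=\gamma\eta^2+O(\rho\delta\eta). \tag{7.8}$$
Next,
$$\tau-1=1_{\mathcal E_m}\Big(\tilde\theta+\frac{\tilde h-1+\tilde\theta^2}{1-\tilde\theta}\Big)-1_{\mathcal E_m^c}.$$
So $|\tau|\lesssim1$, $\|\tau-1\|_2\lesssim\eta$ and $|\mathbb E_m(\tau-1)|\lesssim\rho\delta$. By (2.1) and duality,
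$$\mathbb E_m\Xi=\mathbb E_m[(\tau-1)(zz^*-I)]+O(\rho\delta)I,\qquad\big\|\mathbb E_m[(\tau-1)(zz^*-I)]\big\|_F\lesssim\eta.$$
Consequently
$$\|\mathbb E_m\,d\Gamma\|_F\lesssim\rho^2\delta^2\eta,\qquad\|\mathbb E_m\,dV\|\lesssim\rho\delta\eta\,s^{-1/2}. \tag{7.9}$$
Finally, $|y|^2=\operatorname{tr}\tilde\Gamma^2+Q(\tilde\Gamma^2)$, and $hQ(\Gamma^2)=h'\theta/(nh)-\theta'/n$ at every $x$. Hence
$$|\tau||y|^2\lesssim\rho\delta,\qquad\|Q(\tilde\Gamma^2)\|_2\lesssim\rho\delta\eta,\qquad\mathbb E_m|y|^4\lesssim\eta^4. \tag{7.10}$$

**Lemma 7.3.** $\mathbb P(\mathcal A_n)\to1$.

**Proof.** *Step 1: the state variables.* By (7.8) and (7.10), $\|\tau^2|y|^2-\gamma\eta^2\|_2\lesssim\rho\delta\eta$. Therefore
$$\mathbb E_m[(dV)^*dV]=\gamma\eta^2V^*V+O(\rho\delta\eta/s).$$
Both $V^*dV$ and $(dV)^*dV$ have $L^2$ norm $O(\rho\delta/s)$. Using (7.9) and $s_{m+1}=s(1-\gamma\eta^2)$, we see that
$$s_{m+1}(V+dV)^*(V+dV)-sV^*V$$
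satisfies (7.2). Lemma 7.2 gives the same for the four coefficients of $f$. Since $[f_0]=O(\rho)$ and $V_0=U$,
$$\max_m1_{\mathcal A_m\cap\mathcal E_m}\big([f_{m+1}]+\|s_{m+1}V_{m+1}^*V_{m+1}-I\|\big)=O_P(\rho). \tag{7.11}$$
By (7.6) and (7.1), it remains to prove
$$\sum_{m<n}\mathbb P\big(\mathcal A_m,\ |Q(\Gamma_m)|>1/8\big)\to0. \tag{7.12}$$
Chebyshev's inequality would lose a factor $\log(1/\Delta)$ here, so we use the martingale structure of $\Gamma_m$.

*Step 2: a decomposition.* On $\mathcal A_m$ we have $\Gamma_m=\Gamma_0+P_m+M_m$, where
$$P_m=\sum_{i<m}\mathbb E_i\,d\Gamma_i,\qquad M_m=\sum_{i<m}\big(\tau_iy_iy_i^*-\mathbb E_i\tau_iy_iy_i^*\big).$$
By (7.9) and (7.1), $\|P_m\|_F\lesssim\rho^2N\eta_m^3\le\rho^2\delta_m$.

Let $\Phi_a(t)=\min(1,|t|^a)$. Burkholder [9, Theorem 21.1] proved that $\mathbb E\Phi(f^*)\le C\mathbb E\Phi(s(f))+C\mathbb E\Phi(d^*)$ for every continuous nondecreasing $\Phi$ with $\Phi(0)=0$ and $\Phi(2t)\le C\Phi(t)$. Here $f^*$, $s(f)$ and $d^*$ are the maximal function, the conditional square function and the largest increment of a martingale. It follows that, for square-integrable $\phi_i$ known at time $i+1$,
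$$\mathbb E\Phi_a\Big(\sum(\phi_i-\mathbb E_i\phi_i)\Big)\lesssim\mathbb E\Phi_a\Big(\big(\sum\mathbb E_i|\phi_i|^2\big)^{1/2}\Big)+\sum\mathbb E\Phi_a(\phi_i). \tag{7.13}$$

Let $z',z''$ be further independent copies of $z$, included in the filtration at time zero, and let $Q',Q''$ be their centered quadratic forms. Put $\Omega'=\sum_{i<m}Q'(\tilde\Gamma_i^2)^2$, and define $\Omega''$ likewise. Then
$$\sum_{i<m}|\tilde\Gamma_iz'|^4\lesssim\eta_m^2+\Omega'.$$
Given the sample, $\Omega'$ and $\Omega''$ are independent, with means $O(\rho^2\delta_m^2)$ by (7.10) and (7.1).

*Step 3: bilinear forms.* Use (7.13) with $a=8$ and $\phi_i=\tau_iz'^*y_iy_i^*z''$. We have
$$\mathbb E_i|\phi_i|^2\lesssim|\tilde\Gamma_iz'|^2|\tilde\Gamma_iz''|^2,\qquad\mathbb E|\phi_i|^4\lesssim\mathbb E\tau_i^4|y_i|^8\lesssim\rho^2\delta_i^2\eta_i^4.$$
Therefore
$$\mathbb E\Phi_8(z'^*M_mz'')\lesssim\mathbb E\big[\eta_m^8+\eta_m^2(\Omega'+\Omega'')+\Omega'\Omega''\big]+\rho^2\delta_m^2\eta_m^2\lesssim\rho^2\delta_m^2\eta_m^2.$$
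On $\mathcal A_m$, the matrix $\tilde\Gamma_m-\Gamma_0-M_m$ has Frobenius norm $O(\rho^2\delta_m)$, so its bilinear form has fourth moment $O(\rho^8\delta_m^4)$. Also $\|\Gamma_0\|_F^2\le1/n$. Conditioning on $z''$ shows that the variables $n^2|z'^*\Gamma_0z''|^4$ are uniformly integrable, so $\mathbb E\Phi_8(z'^*\Gamma_0z'')=o(n^{-2})$. Altogether,
$$\mathbb E\Phi_8(z'^*\tilde\Gamma_mz'')\lesssim o(n^{-2})+\rho^2\delta_m^2\eta_m^2. \tag{7.14}$$

*Step 4: quadratic forms.* Use (7.13) with $a=4$ and $\phi_i=\tau_i(|z'^*y_i|^2-|y_i|^2)$. Now
$$\sum_{i<m}\mathbb E_i\phi_i^2\lesssim\eta_m^2+\Omega',\qquad\Phi_4(\phi_i)\lesssim\Phi_8(z'^*\tilde\Gamma_iz_{i+1})+\tau_i^4|y_i|^8.$$
By (7.14), $\mathbb E\Phi_4(Q'(M_m))\lesssim o(1/n)+\rho^2\delta_m^2$. Moreover $\mathbb EQ'(P_m)^2\lesssim\rho^4\delta_m^2$, and $\mathbb P(|Q'(\Gamma_0)|>1/24)=o(1/n)$ by Assumption A. The $m$th term of (7.12) is thus $o(1/n)+O(\rho^2\delta_m^2)$, and the sum tends to zero. □

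### 7.4. The fourth cumulant along the flow

Regard $\mathbb F^{r+p}$ as a real space with inner product $\langle u,v\rangle=\Re\,u^*v$. For real-linear operators $A,B$, let $\kappa(A;B)$ be $\mathbb E\langle z,Az\rangle\langle z,Bz\rangle$ minus its value for a standard Gaussian vector. Assumption A gives $|\kappa(A;B)|\lesssim\|A\|_F\|B\|_F$. For Hermitian $A,B$,
$$\mathbb E\,Q(A)Q(B)=\frac2\beta\operatorname{tr}AB+\kappa(A;B). \tag{7.15}$$
Write $\kappa(A;u,v)=\kappa(A;u\otimes v)$ and $\kappa(u_1,u_2,u_3,u_4)=\kappa(u_1\otimes u_2;u_3,u_4)$. The last form is symmetric in its four arguments. Note that $vv^*=v\otimes v$ if $\beta=1$, and $vv^*=v\otimes v+iv\otimes iv$ if $\beta=2$.

**Lemma 7.4.** *Fix a unit vector $a\in\mathbb F^r$ and put $v_m=V_ma$. Then*
$$\mathbb E\,1_{\mathcal A_m}\big|\kappa(v_m,v_m,v_m,v_m)-\kappa(v_0,v_0,v_0,v_0)\big|\lesssim\sqrt\rho\,s_m^{-2},$$
$$\mathbb E\,1_{\mathcal A_m}\big|\kappa(\Gamma_m;v_m,v_m)-\kappa(\Gamma_0;v_0,v_0)\big|\lesssim\sqrt\rho\,\eta_m/s_m.$$

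**Proof.** Let $d=(dV)a$. From (7.7)–(7.10) and the definition of $\mathcal E_m$,
$$|d|^2\lesssim\frac\rho s,\quad\mathbb E_m|d|^2\lesssim\frac{\eta^2}s,\quad|\mathbb E_md|\lesssim\frac{\rho\eta^2}{\sqrt s},\quad\|d\Gamma\|_F\lesssim\rho\eta,\quad\|\mathbb E_md\Gamma\|_F\lesssim\rho\eta^3.$$
We need two more bounds. For every real-linear $B$,
$$\mathbb E_m|\langle d,Bd\rangle|\lesssim\rho\eta^2\|B\|_F/s,\qquad\mathbb E_m|\kappa(d\Gamma;v,\cdot)|^2\lesssim\rho^2\eta^4/s. \tag{7.16}$$

For the first, choose a Hermitian $B'\ge0$ with $|\langle u,Bu\rangle|\le u^*B'u$ for all $u$ and $\|B'\|_F\lesssim\|B\|_F$. Then $\|y^*B'y\|_2\lesssim\|B'\|_F\|\tilde\Gamma^2\|_F\lesssim\rho\delta\eta\|B\|_F$. Apply Cauchy–Schwarz to the formula for $dV$ in (7.7).

For the second, the term $\Gamma\tilde\Gamma$ of $d\Gamma$ has Frobenius norm $O(\rho\eta^2)$, which suffices. Let $(e_j)$ be a real orthonormal eigenbasis of $\tilde\Gamma$, with eigenvalues $g_j$, and put $\kappa_{ijl}=\kappa(e_i,e_j,e_l,v)$. The vector $\kappa(y,y,v,\cdot)$ has mean of norm $O(|v|\|\tilde\Gamma^2\|_F)$. Its coordinates are quadratic forms in $z$, with total variance at most a constant times
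$$\sum_{i,j,l}g_i^2g_j^2\kappa_{ijl}^2\le\sum_ig_i^4\sum_{j,l}\kappa_{ijl}^2\lesssim|v|^2\operatorname{tr}\tilde\Gamma^4\lesssim\rho^2\eta^4/s.$$
When $\beta=2$, the same argument applies to $iy=\tilde\Gamma(iz)$. This proves (7.16).

In the increment of $\kappa(v,v,v,v)$, the linear term $4\kappa(v,v,v,d)$ has conditional mean $O(\rho\eta^2/s^2)$. By (7.16) with $B$ of rank one, its second moment is $O(\rho\eta^2/s^4)$. The other terms have conditional $L^1$ norm $O(\sqrt\rho\,\eta^2/s^2)$.

In the increment of $\kappa(\Gamma;v,v)$, the linear term $\kappa(d\Gamma;v,v)+2\kappa(\Gamma;v,d)$ has mean $O(\rho\eta^3/s)$ and second moment $O(\rho\eta^4/s^2)$. The other terms are $\kappa(\Gamma;d,d)$, $2\kappa(d\Gamma;v,d)$ and $\kappa(d\Gamma;d,d)$. Each has conditional $L^1$ norm $O(\rho\eta^3/s)$.

Sum these bounds using (7.1), $1/s=n\eta^2$ and the orthogonality of martingale increments. □

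### 7.5. Proof of Proposition 3.1

(a) Work on $\mathcal A_n$. Moving $x$ from $m/n$ to $(m+1)/n$ does not change the inertia of the lower block of $H_m$, because $\|G\|<n$. Adding $z_{m+1}$ changes the number of negative eigenvalues by at most one. It multiplies the determinant by $(1-\tilde\theta)/(b\tilde h)>0$, so that number is unchanged. The initial block $\alpha\Sigma_2^{-1}-I$ has $k$ negative eigenvalues, and the final block is congruent to $\psi(\alpha)-S_{22}$.

(b) By Section 3.1, $F_0-F_n=\alpha K_n(\psi(\alpha))-I$. Put $u_m=1_{\mathcal A_m}\sqrt s\,\tilde V^*z_{m+1}$. The variables $|u_m|^4$ are conditionally uniformly integrable. Since $\sqrt N/n=\delta s$, (7.7) gives, on $\mathcal A_n$,
$$R_n=\sum_{m<n}\delta_m\big(u_mu_m^*-\mathbb E_mu_mu_m^*\big)+\sum_{m<n}\delta_m(\tau_m-1)u_mu_m^*+O(\rho). \tag{7.17}$$

Consider the second sum. Since $\tau$ is bounded and $\|\tau-1\|_2\to0$, uniform integrability gives $\mathbb E_m|\tau-1|^2|u|^4=o(1)$. So the martingale part of this sum is $o_P(1)$. For its compensator, use the identity
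$$\tau-1-Q(\tilde\Gamma)=(1_{\mathcal E_m}\tilde h-1)+(\tau\tilde h-1)Q(\tilde\Gamma).$$
Cauchy–Schwarz and uniform integrability give $\mathbb E_m(\tau-1)uu^*=\mathbb E_mQ(\tilde\Gamma)uu^*+o(\eta)$. For $v=Va$, (7.15) and (7.8) give, on $\mathcal A_m$,
$$a^*\,\mathbb E_m[Q(\tilde\Gamma)uu^*]\,a=s\,\kappa(\Gamma;vv^*)+O(\rho\delta).$$
By Lemma 7.4, this equals $s\,a^*\mathbb E[Q(T)\xi\xi^*]a/n$ up to an error $o(\eta)$ in $L^1$. Since $\sum\delta_ms_m=\sqrt N$ and $\sum\delta_m\eta_m\lesssim1$, the second sum in (7.17) is $\mu+o_P(1)$.

Test the first sum against a fixed Hermitian $B$. By (7.15), its predictable variance is, on $\mathcal A_n$,
$$\sum_{m<n}\delta_m^2\Big\{\frac2\beta\operatorname{tr}\big[(B\,sV^*V)^2\big]+s^2\kappa(VBV^*;VBV^*)\Big\}+o(1).$$
By polarization, the $\kappa$ term is a fixed linear combination of the quartic forms in Lemma 7.4. Using that lemma, (7.11), $\sum\delta_m^2\to1$ and $\sum\delta_m^2s_m^2=\Delta$, the predictable variance is
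$$\frac2\beta\operatorname{tr}B^2+\Delta\,\kappa(UBU^*;UBU^*)+o_P(1).$$
By (7.15), this is (3.2) up to $o_P(1)$. The conditional Lindeberg condition follows from $\max\delta_m\to0$ and uniform integrability. Apply the martingale CLT [15, Corollary 3.1] along subsequences on which $\mu$ and the covariance (3.2) converge. This proves (b). □

### 7.6. Proof of Theorem 5.1(i)

One direction follows from Theorem 3.1. Assume conversely that the stated convergence holds for every $u$, and pass to a subsequence on which $\gamma$ converges. We show that $f$ is small at the end of the flow, and then that it must have been small at the start.

*Step 1: the end of the flow.* By interlacing, $\lambda_{k+1}$ lies between the $k$th and $(k+1)$th eigenvalues of $S_{22}$, and these do not depend on $u$. Letting $u\to\pm\infty$ gives (6.1), and hence (6.2). The determinant equation reads $\mathcal K((\lambda_{k+1}-\psi(\alpha))/\ell)=u+o(1)$. As in Section 6.2, it follows that $\mathcal K'(0)\to1$ in probability and $R_n\Rightarrow\mathcal N(0,2/\beta)$.

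Put $\mathcal G=\alpha(\psi(\alpha)-W)^{-1}$ and $A=\sqrt N\mathcal G/n$. Then $\|A\|=o_P(1)$ and
$$\mathcal K'(0)=Z_1A^2Z_1^*,\qquad R_n=Z_1AZ_1^*-\sqrt N.$$
The Gaussian row $Z_1$ is independent of $A$, so $\operatorname{tr}A^2\to1$ in probability. Conditionally on $A$, the variable $Z_1AZ_1^*-\operatorname{tr}A$ is then asymptotically $\mathcal N(0,2/\beta)$. Comparing characteristic functions gives $\operatorname{tr}A-\sqrt N=o_P(1)$. Hence the traceless part of $A$ has squared Frobenius norm $\gamma+o_P(1)$ and operator norm $o_P(1)$.

The law of $\mathcal G$ is invariant under orthogonal or unitary conjugation. Its last $2\times2$ corner $\mathcal G_{[2]}$ is therefore distributed as its compression to two Haar orthonormal vectors. Represent these vectors by Gram–Schmidt applied to two Gaussian vectors. We find that $\sqrt N(\mathcal G_{[2]}-I)$ is tight, with asymptotically independent $\mathcal N(0,2\gamma/\beta)$ diagonal entries. The same then holds for $\sqrt N(I-\mathcal G_{[2]}^{-1})$.

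With $G=G_{n-2}(1)$, Schur's formula gives
$$\mathcal G_{[2]}^{-1}=bI-\frac1n\big(z_i^*Gz_j\big)_{i,j\in\{n-1,n\}}.$$
By Lemma 6.3, the conditional law of $\sqrt N(z_n^*Gz_n/n-b+1)$ given $G$ is asymptotically $\mathcal N(0,2\gamma/\beta)$. For Gaussian quadratic forms, convergence in law implies convergence of all moments. The first, second and fourth cumulants yield
$$b-\frac{\operatorname{tr}G}n=1+o_P(N^{-1/2}),\qquad\frac{\operatorname{tr}G^2}n=\frac{\gamma+o_P(1)}\Delta,\qquad\|G\|=o_P\Big(\frac n{\sqrt N}\Big).$$
For each fixed $\rho>0$, a Neumann expansion around $x=1$ now shows that $f_{n-2}\to0$ in probability, uniformly on $|w|\le1$. Choose $\rho\to0$ so slowly that $N\ge\rho^{-8}$ and $[f_{n-2}]=o_P(1)$ still holds.

*Step 2: the flow cannot jump to a small state.* Let $\mathcal D_j=\{|w-i/16|\le j/100\}$ for $1\le j\le4$. Suppose that $[f_{m+1}]\le1$. By Lemma 7.1, $f_{m+1}$ is bounded on $\mathcal D_4$. Rank-one interlacing gives
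$$\frac1n|\operatorname{tr}G_{m+1}(x)-\operatorname{tr}G_m(x)|\lesssim\frac1{n\Im x}\lesssim\rho\delta$$
there. Hence $|f_m|\le C_0$ on $\mathcal D_3$, for an absolute constant $C_0$.

This last event depends only on $z_1,\dots,z_m$. On it, (7.3) gives $\|hG\|_F^2=n|\Im h|/\Im x\lesssim n^2\eta^2$ throughout $\mathcal D_3$. Gaussian fourth moments and Cauchy's formula then give
$$\mathbb P_m\Big(\sup_{\mathcal D_2}|\theta|>\rho\Big)\lesssim\eta^4/\rho^4.$$
The sum over $m$ is $O(1/(N\rho^4))\to0$. Outside these exceptional events, Cauchy's formula gives $\zeta=O(\rho^2\delta)$ near $\mathcal D_1$, and (7.5) gives $f_{m+1}-f_m=O(\rho)$ on $\mathcal D_1$. In particular, $[f_{m+1}]=o(1)$ implies $f_m=o(1)$ on $\mathcal D_1$.

We claim that this in turn implies $[f_m]=o(1)$. Let $w_0=i/16$ and $x_0=m/n+w_0/L$. The divided difference of $f_m$ at $w_0,w_0,\bar w_0,\bar w_0$ is $o(1)$, and it equals
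$$-\frac n{L^4}\int\frac{\nu(dv)}{|x_0-v|^4}.$$
By (7.3), $\|(hG)'(x_0)\|_F=o(L^2)$. Since $h(x_0)=1+o(1)$ and $h'(x_0)=o(L)$, we get $\|G(x_0)\|=o(L)$. As in Lemma 7.1, $G$ and $h$ are then regular on $|w|\le1$, and $f_m'''=o(1)$ on $|w|\le1/2$. Integrating from $w_0$ proves the claim.

*Step 3: back to time zero.* For Gaussian data, $[f_m]\le1$ implies $\mathbb P_m(|\theta(m/n)|>1/4)\lesssim\eta^4$. By (7.6), with probability tending to one, $\mathcal E_m^0$ holds at every $m$ with $[f_m]\le1$. By Lemma 7.2, with probability tending to one, the four coefficients of $f$ change by at most $\sqrt\rho$ over any run of consecutive such times.

Now argue by backward induction from $m=n-2$. Suppose that $[f_j]\le[f_{n-2}]+\sqrt\rho$ for $m<j\le n-2$. Step 2 gives $[f_m]\le1$, and the preceding paragraph improves this to $[f_m]\le[f_{n-2}]+\sqrt\rho$. Thus the deterministic number $[f_0]$ is at most $1$ for large $n$. By (7.4), $\varepsilon\to0$. □
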